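\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\pr}{\mathfrak p_r}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\leg}[1]{\left(\frac{#1}{r}\right)}

\begin{document}

\title[Perturbative $PSU(n)$ invariants by interpolation]
{Perturbative $PSU(n)$ invariants of rational homology 3-spheres by Newton interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Le's theorem that the quantum $PSU(n)$-invariants of a rational homology 3-sphere have a perturbative expansion. Newton interpolation in the colors of a surgery link produces one explicit series. Its sum is the perturbative invariant. Its $r$-th partial sum, evaluated at an $r$-th root of unity, is exactly the quantum invariant up to a Legendre symbol. The congruences and the bound on the denominators follow from a single estimate for the order of the terms.
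\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This note reproves a theorem of Le \cite{Le1}: the quantum $PSU(n)$-invariants of a rational homology 3-sphere, at roots of unity of prime order, are congruent to one power series with rational coefficients. Nothing is lost in the range of primes, the precision of the congruences, or the bound on the denominators.

The case $n=2$ is due to Ohtsuki \cite{Oh}, and was revisited by Lin and Wang \cite{LW} and by Rozansky \cite{Ro1}. After treating all $n$, Le extended the result to every simple Lie algebra \cite{Le3}, drawing on Rozansky's comparison of Gauss sums with Gaussian integrals. Much stronger results are known for integral homology spheres \cite{Ha,HL} and for $n=2$ \cite{BBuL}. They rest on deep divisibility properties of link invariants.

The proof in \cite{Le1} expands the invariant of a surgery link as a power series and then has to return to an $r$-th root of unity $\zeta$. This requires following denominators through several changes of variables, splitting the expansion into three parts, and discarding two of them by means of divisibility estimates for weighted Gauss sums. We avoid all three steps by interpolating the link invariant at the nodes $1,q,q^2,\dots$. The first $r$ nodes stay distinct at $q=\zeta$, so the interpolation is exact on the colors that occur in the surgery formula, and there is no error term. We obtain explicit power series $T_a$, independent of $r$, with
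\[
\tau^{PSU(n)}(M)=\sum_{a}T_a,\qquad
\tau_r^{PSU(n)}(M)=\pm\sum_{\max a_i<r}T_a\Big|_{q=\zeta}.
\]
It remains only to bound the order of $T_a$ at $q=1$, and one elementary lemma does this.

Most ingredients have a history. The interpolation formula is classical; see \cite{Co}. Expanding colored invariants in a Newton basis and transforming term by term is the method of Habiro \cite{Ha} and of Beliakova, Blanchet and Le \cite{BBlL}. For higher rank and for recent uses of such expansions see \cite{BG,GW,FZ}. Here we need neither a Weyl-symmetric basis nor divisibility of the coefficients by $q$-factorials. The Gaussian transform, the degree bound for link invariants and the computation for the unknot come from \cite{Le1}. Evaluating power series $r$-adically goes back to Lawrence's conjecture; see \cite{Ro2}. The reduction to diagonal linking matrices is Ohtsuki's \cite{Oh}. What we add is the exact formula above and the argument built on it. The auxiliary statements are all proved below, and from \cite{Le1} we take only the definition of the invariant.

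The theorem is stated in \S1. It is proved in \S2, using four propositions. The two that concern links are proved in \S3, the one on Gauss sums in \S4, and the one on linking matrices in the Appendix.

\section{Preliminaries and statement of the theorem}

\subsection{Notation}
Fix $n\ge2$. The Lie algebra $sl_n$ has simple roots $\alpha_i$ and fundamental weights $\lambda_i$, with $|\alpha_i|^2=2$ and $(\alpha_i|\lambda_j)=\delta_{ij}$. We write $\Lambda$ for the weight lattice, $Y$ for the root lattice, $\W$ for the Weyl group and $\rho$ for the half-sum of the positive roots. The number of positive roots is
\[
s=n(n-1)/2 .
\]
The simple module of highest weight $\mu-\rho$ is $V_\mu$. Its dimension is the polynomial $\Delta(\mu)=\prod_{\alpha>0}(\mu|\alpha)/(\rho|\alpha)$, which has degree $s$ and is anti-invariant under $\W$.

Let $\N=\{0,1,2,\dots\}$. For $a\in\N^N$ put $|a|=\sum a_i$ and $\|a\|=\max a_i$; inequalities between such vectors are componentwise. We set $q=1+x=e^h$, so that $\Q[[x]]=\Q[[h]]$ contains $q^c$ for all $c\in\Q$. The order of a Laurent series in $x$, or equivalently in $h$, is denoted by $\ord$.

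Throughout, $r$ is a prime greater than $2s$. Thus $r$ is odd and $r>n$. Put
\[
\zeta=e^{2\pi i/r},\qquad \bar r=\frac{r-1}{2}-s,\qquad R=\Z_{(r)}[[x]],
\]
where $\Z_{(r)}$ is the ring of rational numbers with denominator prime to $r$. Let $\mathcal O$ be the completion of $\Z[\zeta]$ at the prime $\zeta-1$. Substituting $x=\zeta-1$ gives a ring homomorphism
\[
\ev\colon R[1/x]\to\mathcal O[1/r],\qquad \ev(R)\subset\mathcal O .
\]
For $c\in\Z_{(r)}$ we have $q^c\in R^\times$ and $\ev(q^c)=\zeta^{c\bmod r}$, as one sees by approximating $c$ $r$-adically by positive integers. If $c\in\Z_{(r)}^\times$, then $q^c-1\in xR^\times$.

If $c_0,\dots,c_{\bar r}\in\Z_{(r)}$, let $\pr(\sum c_\ell x^\ell)$ be the class of $\sum_{\ell\le\bar r}c_\ell x^\ell$ in $\mathbb F_r[x]/(x^{\bar r+1})$. Since $\bar r<r-1$, this ring is also $\mathcal O/(\zeta-1)^{\bar r+1}$. We write $\pr$ for the quotient map from $\mathcal O$ as well. Then $\pr\circ\ev=\pr$ on $R$.

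\subsection{The quantum invariants}
Let $L$ be a framed oriented link with $m$ components, colored by $V_{\mu_1},\dots,V_{\mu_m}$. Its quantum $sl_n$-invariant $J_L(\mu_1,\dots,\mu_m)$ lies in $\Z[q^{\pm1/2n}]$; see \cite{MW,Le2}. We extend $J_L$ to $\Lambda^m$ by requiring it to be anti-invariant under $\W$ in each variable. Adding $1$ to the $j$-th framing multiplies $J_L$ by $q^{(|\mu_j|^2-|\rho|^2)/2}$, an integer power of $q$ when $\mu_j\in\rho+Y$. Let $U_b$ be the unknot with framing $b$, let $U=U_0$, and put
\[
Q_L(\mu_1,\dots,\mu_m)=J_L(\mu_1,\dots,\mu_m)\,J_U(\mu_1)\cdots J_U(\mu_m).
\]
Set $N=m(n-1)$. For $k=(k_{ji})\in\N^N$ define
\[
\mu_j(k)=\rho+\sum_{i=1}^{n-1}k_{ji}\alpha_i,\qquad \mu(k)=(\mu_1(k),\dots,\mu_m(k)).
\]
Suppose surgery on $L$ gives a rational homology sphere $M$, and the linking matrix has $\sigma_+$ positive and $\sigma_-$ negative eigenvalues. Then
\begin{equation}\label{def}
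\tau_r^{PSU(n)}(M)=\frac{F_L}{F_{U_1}^{\sigma_+}F_{U_{-1}}^{\sigma_-}},
\qquad F_L=\sum_{\|k\|<r}Q_L(\mu(k))\Big|_{q^{1/2n}=e^{\pi i/nr}} .
\end{equation}
This is the topological invariant of Kirby--Melvin \cite{KM} and Kohno--Takata \cite{KT}, written as in \cite[\S1.4]{Le1}.

\subsection{The perturbative expansion}

\begin{thm}[Le]\label{main}
Let $M$ be a rational homology 3-sphere and $H=|H_1(M,\Z)|$. There is a unique series
\[
\tau^{PSU(n)}(M)=\sum_{\ell\ge0}c_\ell x^\ell,\qquad
c_\ell\in\Z\Big[\frac1{(2\ell+n(n-1))!\,H}\Big],
\]
such that, for every prime $r>n(n-1)$ not dividing $H$, we have $\tau_r^{PSU(n)}(M)\in\mathcal O$ and
\begin{equation}\label{cong}
\pr\big(\tau_r^{PSU(n)}(M)\big)=\leg{H}^{n-1}\pr\big(\tau^{PSU(n)}(M)\big).
\end{equation}
\end{thm}

\begin{rem}
a) The primes $r>\max\{n(n-1),H\}$ considered in \cite{Le1} are all covered.

b) In \cite{Le1} the Legendre symbol is absorbed into the series, through the constant $y_b$ of \S2.4 there. We display it so that the series is independent of $r$. It disappears for odd $n$. For even $n$ it cannot be omitted: by Proposition \ref{gauss}, the left side of \eqref{cong} for $\mathbb{RP}^3$ has constant term $\leg{2}2^{-s}$.
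\end{rem}

\section{Proof of the theorem}

\subsection{Four propositions}
The first two describe how $Q_L$ depends on $q$ and on the colors.

\begin{pro}\label{int}
If all $\mu_j\in\rho+Y$, then $Q_L(\mu_1,\dots,\mu_m)\in\Z[q^{\pm1}]$.
\end{pro}

Let $\phi\colon\N^N\to\Q$. We call a function $f\colon\N^N\to\Q[[h]]$ \emph{$\phi$-bounded} if $f(k)=\sum_\ell P_\ell(k)h^\ell$, where the $P_\ell$ are polynomials and $\phi(d)\le\ell$ for every monomial $k^d$ of $P_\ell$.

\begin{pro}\label{deg}
If the linking matrix of $L$ is zero, then $k\mapsto Q_L(\mu(k))$ is $\phi$-bounded for
\begin{equation}\label{phi}
\phi(d)=\frac{|d|}2-sm+\max\Big(0,\frac{\|d\|}2-s\Big).
\end{equation}
\end{pro}

For an integer $b\ne0$ and a rational number $t$ put
\[
\delta_t=\prod_{\alpha>0}\big(q^{t(\rho|\alpha)/2}-q^{-t(\rho|\alpha)/2}\big),\qquad
u_b=n!\,q^{-(\frac b2+\frac1b)|\rho|^2}\,\frac{\delta_{-1/b}}{\delta_1^2}.
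\]
The Laurent series $u_b$ has order $-s$ and does not depend on $r$.

\begin{pro}\label{gauss}
Suppose $r\nmid b$, and let $G_b=\sum_{\kappa\in Y/rY}\zeta^{b|\kappa|^2/2}$.

a) $G_b=\leg{b}^{n-1}G_1\neq0$.

b) For every $\beta\in\Lambda$,
\[
\sum_{\kappa\in Y/rY}\zeta^{b(|\rho+\kappa|^2-|\rho|^2)/2}\,\zeta^{(\kappa|\beta)}
=G_b\,\ev\big(q^{-|b\rho+\beta|^2/2b}\big).
\]

c) $u_b\in x^{-s}R^\times$ and $F_{U_b}=G_b\ev(u_b)$.
\end{pro}

\begin{pro}\label{diag}
Let $M$ and $H$ be as in Theorem \ref{main}, and let $p\nmid H$ be an odd prime. There are integers $b_1,\dots,b_m,b'_1,\dots,b'_m$ prime to $p$, and a link $L$ with linking matrix $\operatorname{diag}(b_1,\dots,b_m)$, such that
\[
b_1\cdots b_m=H\,b'_1\cdots b'_m
\qquad\text{and}\qquad
\tau_r^{PSU(n)}(M)=\frac{F_L}{F_{U_{b'_1}}\cdots F_{U_{b'_m}}}
\]
for every $r$ not dividing $b_1\cdots b_m$.
\end{pro}

\subsection{Newton interpolation}
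Let $E_i$ be the operator that adds $1$ to the $i$-th argument of a function on $\N^N$. For $a\in\N^N$ and $f\colon\N^N\to\Q[[x]]$ define
\[
\omega_a(z)=\prod_{i=1}^N\prod_{t=0}^{a_i-1}(z_i-q^t),\qquad
D_af=\big(\omega_a(E_1,\dots,E_N)f\big)(0).
\]
Thus $D_af$ is a $\Z[q]$-linear combination of values of $f$. Write $q^k=(q^{k_1},\dots,q^{k_N})$. Then $\omega_a(q^k)=0$ unless $a\le k$. The polynomial $\omega_a(q^a)$ has order $|a|$, and it lies in $x^{|a|}R^\times$ when $\|a\|<r$.

\begin{lem}\label{newton}
For all $k\in\N^N$ we have $\displaystyle f(k)=\sum_{a\le k}\frac{\omega_a(q^k)}{\omega_a(q^a)}\,D_af$.
\end{lem}

\begin{proof}
For $N=1$ the fraction is the Gaussian binomial coefficient $\binom ka_q$. The identity $z^k=\sum_a\binom ka_q\omega_a(z)$ follows by induction on $k$ from
\[
z\omega_a=\omega_{a+1}+q^a\omega_a,\qquad
\tbinom{k+1}a_q=\tbinom k{a-1}_q+q^a\tbinom ka_q .
\]
Multiply $N$ such identities, put $z_i=E_i$, apply the result to $f$, and evaluate at $0$.
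\end{proof}

\begin{lem}\label{order}
Suppose $0\le\phi(a)-\phi(a')\le|a|-|a'|$ whenever $a'\le a$. If $f$ is $\phi$-bounded, then $\ord D_af\ge\phi(a)$.
\end{lem}

\begin{proof}
Write each factor $E_i-q^t$ as $(E_i-1)+(1-q^t)$ and expand. Then $D_af$ is a sum, over $a'\le a$, of multiples of
\[
h^{|a|-|a'|}\,\Big(\prod_i(E_i-1)^{a'_i}f\Big)(0).
\]
The difference operator here kills $k^d$ unless $d\ge a'$. The monomials that survive carry a power $h^\ell$ with $\ell\ge\phi(d)\ge\phi(a')$. So the displayed term has order at least $|a|-|a'|+\phi(a')\ge\phi(a)$.
\end{proof}

\subsection{The series}
Choose $L$, $b_j$, $b'_j$ as in Proposition \ref{diag}, for some $p$. Let $L^0$ be $L$ with all framings changed to zero. Define two functions on $\N^N$:
\[
f(k)=Q_{L^0}(\mu(k)),\qquad
g(y)=\prod_{j=1}^m q^{-|b_j\rho+\sum_iy_{ji}\lambda_i|^2/2b_j}.
\]
For $a\in\N^N$ put
\begin{equation}\label{term}
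T_a=\frac{D_af\cdot D_ag}{\omega_a(q^a)\;u_{b'_1}\cdots u_{b'_m}} .
\end{equation}

\begin{lem}\label{tail}
We have $\ord T_a\ge\max(0,\|a\|/2-s)$.
\end{lem}

\begin{proof}
The function $\phi$ in \eqref{phi} grows by $1/2$ or $1$ when a coordinate grows by $1$. Hence $\ord D_af\ge\phi(a)$, by Proposition \ref{deg} and Lemma \ref{order}. Next, $g$ is the exponential of $h$ times a polynomial of degree two, so it is bounded by the function $|d|/2$. Lemma \ref{order} gives $\ord D_ag\ge|a|/2$. The denominator in \eqref{term} has order $|a|-sm$.
\end{proof}

\begin{lem}\label{exact}
Suppose $r\nmid b_1\cdots b_m$. Then $T_a\in R$ for $\|a\|<r$, and
\[
\tau_r^{PSU(n)}(M)=\leg{H}^{n-1}\ev\Big(\sum_{\|a\|<r}T_a\Big).
\]
\end{lem}

\begin{proof}
The values of $f$ lie in $R$ by Proposition \ref{int}, and those of $g$ do because $r\nmid 2nb_j$. For $\|a\|<r$ the denominator in \eqref{term} is a unit of $R[1/x]$. So $T_a\in R[1/x]$, and $T_a\in R$ since $\ord T_a\ge0$.

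Let $\gamma(k)=\prod_j\zeta^{b_j(|\mu_j(k)|^2-|\rho|^2)/2}$ be the framing factor, and let $G=\prod_jG_{b_j}$. Proposition \ref{gauss}\,b) says that
\[
\sum_{\|k\|<r}\gamma(k)\,\ev(q^{k\cdot y})=G\ev(g(y))\qquad\text{for all }y\in\N^N .
\]
The functional $D_a$ sends the function $y\mapsto q^{k\cdot y}$ to $\omega_a(q^k)$. By linearity,
\[
\sum_{\|k\|<r}\gamma(k)\,\ev(\omega_a(q^k))=G\ev(D_ag).
\]
When $\|k\|<r$, the sum in Lemma \ref{newton} may be taken over all $a$ with $\|a\|<r$. Therefore
\[
F_L=\sum_{\|k\|<r}\gamma(k)\ev(f(k))
=G\sum_{\|a\|<r}\ev\Big(\frac{D_af\cdot D_ag}{\omega_a(q^a)}\Big).
\]
Now divide by $\prod_jF_{U_{b'_j}}=\prod_jG_{b'_j}\ev(u_{b'_j})$. By Proposition \ref{gauss}\,a) and the relation $\prod b_j=H\prod b'_j$, the quotient $G/\prod_jG_{b'_j}$ equals $\leg{H}^{n-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{tail} the sum
\[
\tau^{PSU(n)}(M):=\sum_{a\in\N^N}T_a=\sum_{\ell\ge0}c_\ell x^\ell
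\]
converges in $\Q[[x]]$, and the terms with $\|a\|\ge r$ have order at least $r/2-s>\bar r$. So up to degree $\bar r$ it agrees with the finite sum in Lemma \ref{exact}. For every $r\nmid b_1\cdots b_m$ we conclude that
\begin{equation}\label{local}
c_0,\dots,c_{\bar r}\in\Z_{(r)},\qquad \tau_r^{PSU(n)}(M)\in\mathcal O,\qquad\text{and \eqref{cong} holds.}
\end{equation}

A rational number is determined by its residues modulo all large primes. This gives uniqueness, and shows that the series does not depend on the choice made in Proposition \ref{diag}. Given any $r\nmid H$, we may therefore make that choice with $p=r$. Thus \eqref{local} holds for all primes $r>2s$ not dividing $H$.

Finally, a prime $r$ not dividing $(2\ell+2s)!\,H$ satisfies $r>2\ell+2s$, that is, $\ell\le\bar r$. By \eqref{local} it does not divide the denominator of $c_\ell$. \qed

\section{Quantum invariants of links}

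\subsection{Proof of Proposition \ref{int}}
This is a case of the integrality theorem of \cite{Le2}. We give a direct argument by cabling, in the spirit of \cite{MW,Le1}. Since $J_L\in\Z[q^{\pm1/2n}]$, it is enough to show that $J_L\in\Q(q)$ for every $L$. We may assume that each $\mu_j-\rho$ is dominant and that $L$ is a closed braid with the blackboard framing.

Let $V$ be the vector representation of the quantum group, $\check R$ its braiding, and $S=q^{(n+1)/2n}\check R$. We recall the standard facts about $S$ \cite{Ji,TW}. It satisfies $(S-q)(S+1)=0$, so the Hecke algebra $\cH_t$ over $\Q(q)$ acts on $V^{\otimes t}$. The simple module given by a Young diagram with $t$ boxes is the image of an idempotent of $\cH_t$. Closing one strand sends the identity of $V$ to $(q^{n/2}-q^{-n/2})/(q^{1/2}-q^{-1/2})$, and sends $S$ to $q^{(n+1)/2}$ times the identity.

Both of these scalars lie in $q^{(n-1)/2}\Q(q)$. Since $\cH_t=\cH_{t-1}+\cH_{t-1}S_{t-1}\cH_{t-1}$, the closure of any element of $\cH_t$ lies in $q^{t(n-1)/2}\Q(q)$. This is $\Q(q)$ when $n\mid t$.

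The Young diagram of $\mu_j-\rho\in Y$ has $t_j$ boxes with $n\mid t_j$. Replace the $j$-th component by $t_j$ parallel strands and insert the idempotent. A crossing of components $i$ and $j$ becomes an element of the Hecke algebra times $q^{\mp t_it_j(n+1)/2n}$. This exponent is an integer, because $n^2\mid t_it_j$. The total number of strands is divisible by $n$, so $J_L\in\Q(q)$. \qed

\subsection{The Kontsevich integral}
We use two standard properties of the framed Kontsevich integral $Z(L)$.

First, for colors $V_{\mu_j}$, the coefficient of $h^\ell$ in $J_L$ is the $sl_n$-weight of the degree $\ell$ part of $Z(L)$ \cite{LM1,Ka}. If a diagram on $m$ circles is the closure of a diagram on $m$ intervals, its weight is the trace, on $\bigotimes V_{\mu_j}$, of the element of $U(sl_n)^{\otimes m}$ defined by the latter.

Second, let $\chi$ be the symmetrization isomorphism from uni-trivalent diagrams with legs labeled $1,\dots,m$ to diagrams on $m$ intervals. Then $Z(L)$ is the closure of $\chi(\exp C)$, where $C$ is a series of connected diagrams and the exponential is taken for disjoint union. The struts in $C$, that is, the diagrams consisting of a single edge, have coefficients given by the linking matrix. See \cite{LM2} and \cite[II, \S2.6]{BGRT}.

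\subsection{Proof of Proposition \ref{deg}}
Let $\mathcal M$ be the set of series $\sum_\ell P_\ell(\mu_1,\dots,\mu_m)h^\ell$, with $P_\ell$ rational polynomials, such that each monomial of $P_\ell$, of degree $e_j$ in $\mu_j$, satisfies
\begin{equation}\label{mm}
e_1+\dots+e_m+\max_je_j\le2\ell .
\end{equation}
The left side is subadditive, so $\mathcal M$ is a ring. We claim that
\begin{equation}\label{claim}
J_L\in\Delta(\mu_1)\cdots\Delta(\mu_m)\,\mathcal M .
\end{equation}

The linking matrix is zero, so no diagram in $\exp C$ has a strut component. Consider a nonzero such diagram $D$ of degree $\ell$, with $v$ trivalent vertices and $e_j$ legs labeled $j$. Then $2\ell=v+\sum e_j$. Each leg is joined to a trivalent vertex. Two legs with the same label are joined to different vertices, since otherwise antisymmetry would give $D=-D$. Hence $e_j\le v$ for all $j$, which is \eqref{mm}.

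The diagram $\chi(D)$ defines an element of $U_{\le e_1}\otimes\dots\otimes U_{\le e_m}$, where $U_{\le e}$ is the usual filtration of $U(sl_n)$. The adjoint action on $U_{\le e}$ is completely reducible. So each element of $U_{\le e}$ is a central element of $U_{\le e}$ plus a sum of commutators. By Harish-Chandra's theorem \cite[\S23]{Hu}, its trace on $V_\mu$ is $\Delta(\mu)$ times a $\W$-invariant polynomial of degree at most $e$. This proves \eqref{claim} when the $\mu_j-\rho$ are dominant. Both $J_L$ and the expansion just found are anti-invariant in each variable, so they agree on all of $\Lambda^m$.

Applying \eqref{claim} to the unknot as well, we get $Q_L\in\prod_j\Delta(\mu_j)^2\,\mathcal M$. Now substitute $\mu=\mu(k)$. A monomial $k^d$ in the coefficient of $h^\ell$ has degree at most $2s+e_j$ in the variables $k_{j1},\dots,k_{j,n-1}$, for some $(e_j)$ satisfying \eqref{mm}. Consequently
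\[
|d|-2sm\le\sum_je_j,\qquad \max(0,\|d\|-2s)\le\max_je_j .
\]
Adding these gives $2\phi(d)\le2\ell$. \qed

\section{Gauss sums on the root lattice}

We prove Proposition \ref{gauss}.

a) The Cartan matrix has determinant $n$, so the form $|\kappa|^2/2$ on $Y/rY$ is nondegenerate. Diagonalizing it gives $G_b=\prod_{i=1}^{n-1}\sum_{t\in\mathbb F_r}\zeta^{bc_it^2}$ with $c_i\in\mathbb F_r^\times$. The $i$-th factor is $\leg{bc_i}$ times the classical Gauss sum $\sum_t\zeta^{t^2}$, which is nonzero.

b) Put $\eta=b\rho+\beta$, and choose a multiple $c$ of $n$ with $bc\equiv1\pmod r$. Then $c\eta\in Y$. The exponent of $\zeta$ in the sum is
\[
\frac{b|\kappa|^2}2+(\kappa|\eta)\equiv\frac{b|\kappa+c\eta|^2}2-\frac{|\eta|^2}{2b}\pmod{r\Z_{(r)}} .
\]
Now translate $\kappa$ by $c\eta$.

c) Since $0<(\rho|\alpha)<r$ for each positive root, $\delta_t\in x^sR^\times$ for $t\in\Z_{(r)}^\times$. Hence $u_b\in x^{-s}R^\times$. Weyl's formulas give
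\[
J_U(\mu)=\delta_1^{-1}\sum_{w\in\W}\sn(w)\,q^{(\mu|w\rho)},\qquad
\delta_t=\sum_{w\in\W}\sn(w)\,q^{t(\rho|w\rho)},
\]
where $\sn(w)$ is the sign of $w$. Therefore
\[
Q_U(\rho+\kappa)=\delta_1^{-2}\sum_{w,w'}\sn(ww')\,q^{(\rho|\beta)}q^{(\kappa|\beta)},
\qquad\beta=w\rho+w'\rho .
\]
By b), $F_{U_b}$ is $G_b$ times the value of $\ev$ on this expression with $q^{(\kappa|\beta)}$ replaced by $q^{-|b\rho+\beta|^2/2b}$. The exponent of $q$ becomes
\[
(\rho|\beta)-\frac{|b\rho+\beta|^2}{2b}
=-\Big(\frac b2+\frac1b\Big)|\rho|^2-\frac1b\,(\rho|w^{-1}w'\rho).
\]
Summing over $w$ and $w'$ gives $u_b$. \qed

\appendix
\section{Diagonal linking matrices}

The following is a form of Ohtsuki's diagonalization lemma \cite{Oh}.

\begin{lem}\label{lattice}
Let $B$ be a symmetric integer matrix and $p\nmid\det B$ an odd prime. There is a diagonal integer matrix $B'$, with $p\nmid\det B'$, such that $B\oplus B'$ is congruent over $\Z$ to a diagonal matrix.
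\end{lem}

\begin{proof}
We use induction on the size of $B$, size zero being trivial. A common factor of the entries can be removed from $B$ and restored in $B'$, so assume there is none. Write $v\cdot w=v^{t}Bw$. By the Chinese remainder theorem there is a vector $e$ such that $Be$ is nonzero modulo each prime dividing $\det B$, and $b=e\cdot e$ is prime to $p$. We may take $e$ primitive. Then $Be$ is nonzero modulo every prime, so $e\cdot e'=1$ for some $e'$.

Adjoin orthogonal basis vectors $v$ and $w$ with squares $-b$ and $1$. The vectors $e+v$, $e'$, $w$ have Gram matrix
\[
\begin{pmatrix}0&1&0\\1&*&0\\0&0&1\end{pmatrix}.
\]
They span a unimodular lattice, which is thus an orthogonal summand. It is odd and indefinite, hence diagonalizable \cite[Ch.~V, Theorem 4]{Se}. Its complement has rank one less than $B$ and determinant $b\det B$, so the induction hypothesis applies to it.
\end{proof}

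\begin{proof}[Proof of Proposition \ref{diag}]
Let $M$ be obtained by surgery on a link $K$ with linking matrix $B$, so that $\det B=(-1)^{\sigma_-}H$. Add to $K$ distant unknots framed by the diagonal entries of $B'$. Handle slides and orientation reversals realize every integral congruence, so they turn this link into a link $L$ with diagonal linking matrix. These moves preserve the 3-manifold and the numbers of positive and negative eigenvalues, and hence preserve $F$. Also $F$ is multiplicative under distant union. Thus $F_L=F_K\prod_iF_{U_{B'_{ii}}}$.

Let $b'_1,\dots,b'_m$ consist of the $B'_{ii}$, together with $\sigma_+$ copies of $1$ and $\sigma_-$ copies of $-1$. Then $\prod b_j=\det B\det B'=H\prod b'_j$. The formula for $\tau_r^{PSU(n)}(M)$ follows from \eqref{def}, since the $F_{U_{b'_j}}$ are nonzero by Proposition \ref{gauss}.
\end{proof}

\end{document}
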